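\documentclass[oneside,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defit}[1]{\textsf{#1}}
\DeclareMathOperator{\minspec}{minspec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\agg}{\mathbf A}
\newcommand{\sL}{\mathsf L}

\title[The transfer theorem for lattices over Bass rings]{A short proof of the transfer theorem for lattices over Bass rings}
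\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baeth and Smertnig constructed a transfer homomorphism from the monoid of lattices over a Bass ring to the monoid of agglomerations on a finite graph.
We give a short proof of their theorem that uses only textbook commutative algebra.
The homomorphism is defined by a formula, and a direct summand with prescribed image is obtained by intersecting the lattice with a subspace chosen by the Chinese remainder theorem.
No classification of lattices, ideal class semigroup, completion, or package deal theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

A \defit{Bass ring} is a reduced commutative ring $R$ in which two elements suffice to generate any ideal, and whose integral closure $\overline R$ is a finitely generated $R$-module.
Quadratic orders are the most familiar examples.
An \defit{$R$-lattice} is a finitely generated torsion-free $R$-module, and under direct sum the isomorphism classes of lattices form a monoid $T(R)$.
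Bass proved that the indecomposable lattices are isomorphic to ideals \cite{bass62,bass63}, and Levy--Wiegand classified all lattices by their genus and an ideal class \cite{levy-wiegand85}.
Decompositions into indecomposables are usually not unique, and even the number of summands may vary.

Baeth--Smertnig \cite{baeth-smertnig} found that this variation is controlled by a finite graph $\cG_R$.
Its vertex set $V$ is the set of minimal primes of $R$.
Its edge set $E$ consists of the maximal ideals that contain two minimal primes, and such an edge joins these two primes.
An \defit{agglomeration} on $\cG_R$ is a function $a\colon V\cup E\to\bN_0$ whose value on an edge never exceeds its value on either endpoint.
Under pointwise addition, these functions form a monoid $\agg(\cG_R)$.
Our purpose is to give a direct proof of the main result of their paper (the terminology is recalled in Section~\ref{s:background}).

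\begin{theorem}[{\cite[Theorem 1.1]{baeth-smertnig}}]\label{t:main}
Let $R$ be a Bass ring.
Then there is a transfer homomorphism $\theta\colon T(R)\to\agg(\cG_R)$.
Consequently, $T(R)$ is transfer Krull of finite type, $\sL([M])=\sL(\theta([M]))$ for every $R$-lattice $M$, and $\cL(T(R))=\cL(\agg(\cG_R))$.
\end{theorem}

The proof in \cite{baeth-smertnig}, which is the only earlier one we know, begins by determining $T(R)$.
For local rings, this uses finite representation type, the Krull--Remak--Schmidt--Azumaya theorem over the completion, and descent from the completion.
The local monoids are assembled with a package deal theorem of Levy--Odenthal \cite{levy-odenthal96}, and decompositions are lifted with the Levy--Wiegand classification and a computation in Picard groups of overrings.
The resulting Diophantine monoid is then reduced to $\agg(\cG_R)$.

We avoid these steps by working inside the lattice $M$ that is to be decomposed.
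The summand we construct has the form $M\cap W$, where $W$ is a submodule of $K\otimes_RM$ over the total quotient ring $K$.
Whether a given submodule is a direct summand can be tested locally, so no ideal classes arise.
For $M\cap W$ the test is automatically passed at the nonsingular maximal ideals.
At the finitely many singular ones, we choose $W$ by the Chinese remainder theorem.
Surjectivity of $\theta$ is then a formal consequence of this construction, so that no lattice has to be built from local data.

The individual ingredients have classical sources.
Proposition~\ref{p:bass} is the local case of Bass's theorem, which Rush \cite{rush91} extended to rings without finite integral closure.
We include a proof, following Bass's idea of exploiting Gorenstein overrings (see also \cite[Chapter 4]{leuschke-wiegand12}).
Proposition~\ref{p:summand} is a local-global principle of a kind that is familiar for orders \cite{jacobinski68} and for one-dimensional rings \cite{guralnick-levy91}; see \cite{alvarez-herbera-prihoda26} for recent versions over domains.
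We do not claim its statement as new, and again give a complete proof.
The map $\theta$ turns out to be the one of \cite{baeth-smertnig}.
What is contributed here is the formula \eqref{eq:theta} for it, and the short route from these two propositions to the theorem.

Section~\ref{s:background} fixes notation.
Section~\ref{s:modules} contains the module theory, first locally and then globally, and Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}.

\section{Background and Notation}\label{s:background}

\subsection*{Rings and lattices}

Let $R$ be a reduced noetherian commutative ring.
Its total quotient ring $K$ is the product of the fields $R_\fp$ with $\fp\in\minspec(R)$, and we denote the corresponding idempotents by $e_\fp$.
A lattice $M$ is regarded as a submodule of $KM=K\otimes_RM=\bigoplus_\fp M_\fp$, and $\rank_\fp M\coloneqq\dim_{R_\fp}M_\fp$.
For a maximal ideal $\m$, the $R_\m$-lattice $M_\m$ lies in $(KM)_\m=\bigoplus_{\fp\subseteq\m}M_\fp$.
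Clearing denominators shows that every lattice embeds in a free module of finite rank, and that it embeds in $R$ if all its ranks are at most $1$.
By induction on the sum of the ranks, every lattice is a finite direct sum of indecomposable ones.

We attach to $M$ the lattice
\[
\widetilde M\coloneqq\bigoplus_{\fp\in\minspec(R)}e_\fp M,\qquad\text{so that}\quad M\subseteq\widetilde M\subseteq KM.
\]
This construction commutes with finite direct sums and with localization at maximal ideals.
Over a local ring, $\mu(X)$ is the minimal number of generators of a finitely generated module $X$.
It is additive on direct sums.

For brevity, a reduced commutative ring all of whose ideals are $2$-generated is called a \defit{two-generator ring}.
Localizations of such a ring are again two-generator rings.
Their Hilbert functions are bounded by $2$, so the Krull dimension is at most $1$.
By the embedding above,
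\begin{equation}\label{eq:2gen}
\text{over a two-generator ring, a lattice with all ranks $\le1$ is $2$-generated.}
\end{equation}

Let $\Sing(R)$ be the set of maximal ideals $\m$ for which $R_\m$ is neither a field nor a discrete valuation ring.
For a Bass ring this set is finite.
Indeed, there is a nonzerodivisor $d$ with $d\overline R\subseteq R$.
It lies in only finitely many maximal ideals, and at all the others $R_\m$ is normal of dimension at most $1$.

We also use the following part of the standard characterization of Gorenstein rings.

\begin{theorem}[{\cite[Theorem 18.1]{matsumura89}}]\label{t:gorenstein}
If $(S,\n)$ is a one-dimensional Cohen--Macaulay local ring with $\Ext^1_S(S/\n,S)\cong S/\n$, then $S$ has injective dimension $1$.
\end{theorem}

\subsection*{Transfer homomorphisms and Krull monoids}

Our monoids are commutative and written additively, and $0$ is their only unit.
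An \defit{atom} is a nonzero element that is not a sum of two nonzero elements.
For $h\in H$, the \defit{set of lengths} $\sL(h)$ consists of all $k\in\bN_0$ such that $h$ is a sum of $k$ atoms, and $\cL(H)\coloneqq\{\,\sL(h):h\in H\,\}$.
A homomorphism $\theta\colon H\to H'$ is a \defit{transfer homomorphism} if
\begin{itemize}
\item[(T1)] $\theta$ is surjective and $\theta^{-1}(0)=\{0\}$, and
\item[(T2)] whenever $\theta(h)=a+b$, we can write $h=h_1+h_2$ with $\theta(h_1)=a$ and $\theta(h_2)=b$.
\end{itemize}
In this case $h$ is an atom if and only if $\theta(h)$ is one, and repeated use of (T2) lifts every factorization of $\theta(h)$.
Thus $\sL(h)=\sL(\theta(h))$ for all $h\in H$, and $\cL(H)=\cL(H')$.

A cancellative monoid $H$ is a \defit{Krull monoid} if there is a homomorphism $\varphi$ from $H$ to a free commutative monoid such that $a$ is a summand of $c$ whenever $\varphi(a)$ is a summand of $\varphi(c)$.
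A monoid is \defit{transfer Krull of finite type} if it has a transfer homomorphism to a finitely generated Krull monoid.
For the equivalent formulation in terms of zero-sum sequences, see \cite[Section 2]{baeth-smertnig}.

\subsection*{Graphs}

Graphs may have multiple edges, but they have no loops.
For a finite graph $\cG$, the monoid $\agg(\cG)$ of agglomerations is a finitely generated Krull monoid.
It is finitely generated because an agglomeration $a$ is the sum, over $j\ge1$, of the indicator functions of the sets $\{\,x:a(x)\ge j\,\}$, and these are agglomerations.
For the Krull property, let $\varphi(a)$ list all values of $a$ and all differences $a(v)-a(e)$ with $v$ an endpoint of $e$.
Then $\varphi(a)\le\varphi(c)$ says precisely that $c-a$ is an agglomeration.

\section{Module theory}\label{s:modules}

\subsection{Lattices over local rings}

We first show that indecomposable lattices over a local two-generator ring have all ranks at most $1$.
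The required splitting comes from the next lemma.

\begin{lemma}\label{l:ext}
If $S$ is a two-generator ring, then $\Ext^1_S(Y,S)=0$ for every $S$-lattice $Y$.
\end{lemma}

\begin{proof}
We may assume that $S$ is local, with maximal ideal $\n$ and total quotient ring $L$.
If $S$ is a field or a discrete valuation ring, then $Y$ is free.
Otherwise $S$ is Cohen--Macaulay of dimension $1$, and $\n$ is not invertible.
Hence $S'\coloneqq\{\,\lambda\in L:\lambda\n\subseteq S\,\}$ satisfies $\n S'=\n$.
As $\n$ contains a nonzerodivisor, $S'$ is a lattice.
By \eqref{eq:2gen}, the vector space $S'/\n S'=S'/\n$ has dimension at most $2$, and so $S'/S$ has dimension at most $1$.
Now
\[
\Ext^1_S(S/\n,S)\cong\Hom_S(S/\n,L/S)\cong S'/S,
\]
and this is nonzero because $S$ has depth $1$.
By Theorem~\ref{t:gorenstein}, the ring $S$ has injective dimension $1$.
Embedding $Y$ in a free module $F$, we get $\Ext^1_S(Y,S)\cong\Ext^2_S(F/Y,S)=0$.
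\end{proof}

\begin{proposition}[Bass]\label{p:bass}
Let $R$ be a local two-generator ring.
All ranks of an indecomposable $R$-lattice $M$ are at most $1$.
\end{proposition}

\begin{proof}
Let $e$ be the sum of the $e_\fp$ with $M_\fp\ne0$, and let $S\coloneqq\{\,\lambda\in Ke:\lambda M\subseteq M\,\}$.
This is a reduced ring with total quotient ring $Ke$.
If $x_1,\dots,x_n$ generate $M$, then
\[
\iota\colon S\to M^n,\qquad\lambda\mapsto(\lambda x_1,\dots,\lambda x_n)
\]
is injective.
So $S$ is module-finite over $R$, and hence semilocal.
Its ideals are $R$-lattices contained in $K$, so $S$ is a two-generator ring by \eqref{eq:2gen}.

The cokernel of $\iota$ is an $S$-lattice.
Indeed, suppose that $dy=\iota(\lambda)$ with $y\in M^n$ and $d$ a nonzerodivisor of $R$.
Then $\lambda/d$ maps each $x_i$ into $M$, so $\lambda/d\in S$ and $y=\iota(\lambda/d)$.
By Lemma~\ref{l:ext} the map $\iota$ splits, that is, $\sum_if_i(x_i)=1$ for some $f_i\in\Hom_S(M,S)$.

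For each maximal ideal $\n$ of $S$, choose $i(\n)$ with $f_{i(\n)}(x_{i(\n)})\notin\n$, and choose $c_\n\in S$ outside $\n$ but inside all other maximal ideals.
For $f=\sum_\n c_\n f_{i(\n)}$ and $x=\sum_\n c_\n x_{i(\n)}$, the element $f(x)$ lies in no maximal ideal.
Thus $f\colon M\to S$ is a split surjection.
Since $M$ is indecomposable, $M\cong S\subseteq K$.
\end{proof}

The next result reads off the ranks of the indecomposable summands of $M$ from the quotient $\widetilde M/M$.
It replaces any appeal to uniqueness of decompositions.

\begin{proposition}\label{p:count}
A local two-generator ring $R$ has at most two minimal primes.
Suppose that it has two, say $\fp$ and $\fq$.
Let $M$ be an $R$-lattice and put $s\coloneqq\mu(\widetilde M/M)$.
In every decomposition of $M$ into indecomposables, the numbers of summands of rank $(1,1)$, $(1,0)$, and $(0,1)$ at $(\fp,\fq)$ are, respectively,
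\[
s,\qquad\rank_\fp M-s,\qquad\rank_\fq M-s,
\]
and there are no other summands.
\end{proposition}

\begin{proof}
By \eqref{eq:2gen} we have $\lvert\minspec(R)\rvert=\mu(\widetilde R)\le2$.
Now let $\minspec(R)=\{\fp,\fq\}$ with $\fp\ne\fq$, and let $N$ be an indecomposable lattice.
By Proposition~\ref{p:bass}, it has one of the three listed ranks.
If the rank is $(1,0)$ or $(0,1)$, then $\widetilde N=N$.

If the rank is $(1,1)$, then $\widetilde N=e_\fp N\oplus e_\fq N$ is $2$-generated by \eqref{eq:2gen}, and both summands are nonzero.
Hence $e_\fp N$ is cyclic.
Since $e_\fq=1-e_\fp$, we have $\widetilde N=N+e_\fp N$, so $\widetilde N/N$ is cyclic as well.
It is nonzero because $N$ is indecomposable and $\widetilde N$ is not.
Thus $\mu(\widetilde N/N)=1$.

By additivity, $s$ is the number of summands of rank $(1,1)$.
The other two numbers follow by comparing ranks.
\end{proof}

\subsection{From local to global summands}

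Local direct summands of matching ranks can be realized simultaneously.
This step does not use the two-generator property.

\begin{proposition}\label{p:summand}
Let $R$ be a reduced noetherian ring of dimension at most $1$.
Let $\Sigma\supseteq\Sing(R)$ be a finite set of maximal ideals such that each minimal prime lies in some member of $\Sigma$.
Let $M$ be an $R$-lattice and let $r\colon\minspec(R)\to\bN_0$.
For each $\m\in\Sigma$, let $A(\m)$ be a direct summand of $M_\m$ that has rank $r(\fp)$ at every minimal prime $\fp\subseteq\m$.
Then $M$ has a direct summand $N$ with $N_\m\cong A(\m)$ for all $\m\in\Sigma$.
\end{proposition}

\begin{proof}
Fix a $K$-submodule $W=\bigoplus_\fp W_\fp$ of $KM$ with $\dim W_\fp=r(\fp)$ for all $\fp$.
For each $\m\in\Sigma$, choose a $K$-automorphism $g_\m$ of $KM$ that maps $W_\fp$ onto $A(\m)_\fp$ for every minimal prime $\fp\subseteq\m$.
Since $M_\m/A(\m)$ is torsion-free,
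\begin{equation}\label{eq:local}
M_\m\cap g_\m W_\m=A(\m).
\end{equation}
We approximate all the $g_\m$ by a single map.
For $\m,\n\in\Sigma$, the $R_\m$-module $(g_\n g_\m^{-1}M_\m+M_\m)/M_\m$ is finitely generated and torsion, and so it has finite length.
Hence there is $k\ge1$ with
\[
\m^k\,g_\n g_\m^{-1}M_\m\subseteq\m M_\m\qquad\text{for all }\m,\n\in\Sigma.
\]
By the Chinese remainder theorem, there are $c_\n\in R$ with $c_\n\equiv\delta_{\n\m}\pmod{\m^k}$ for all $\m,\n\in\Sigma$, where $\delta$ is the Kronecker symbol.
Put
\[
g\coloneqq\sum_{\n\in\Sigma}c_\n g_\n\qquad\text{and}\qquad N\coloneqq M\cap gW.
\]

Let $\m\in\Sigma$ and $u\coloneqq gg_\m^{-1}$.
Then $u-1=\sum_\n(c_\n-\delta_{\n\m})\,g_\n g_\m^{-1}$ maps $M_\m$ into $\m M_\m$.
By Nakayama's lemma $uM_\m=M_\m$.
A surjective endomorphism of a noetherian module is bijective, so $u$ is an automorphism of $M_\m$, and therefore of $(KM)_\m$.
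Using \eqref{eq:local}, we find
\[
N_\m=M_\m\cap ug_\m W_\m=u(M_\m\cap g_\m W_\m)=uA(\m).
\]
Thus $N_\m$ is a direct summand of $M_\m$, and it is isomorphic to $A(\m)$.

The module $M/N$ embeds in the $K$-module $KM/gW$, so it is a lattice.
At a maximal ideal $\m\notin\Sigma$ the ring $R_\m$ is a field or a discrete valuation ring, and hence $(M/N)_\m$ is free.
The sequence $0\to N\to M\to M/N\to0$ therefore splits at every maximal ideal.
Its class in $\Ext^1_R(M/N,N)$ is locally zero, hence zero, and $N$ is a direct summand of $M$.
\end{proof}

\section{From lattices to agglomerations}\label{s:proof}

Let $R$ be a Bass ring, which we may assume to be nonzero.
By Proposition~\ref{p:count}, a maximal ideal contains at most two minimal primes.
If it contains two, then it belongs to the finite set $\Sing(R)$.
So $\cG_R$ is indeed a finite graph.
For an $R$-lattice $M$, define $\theta(M)\colon V\cup E\to\bN_0$ by
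\begin{equation}\label{eq:theta}
\theta(M)(\fp)\coloneqq\rank_\fp M\quad(\fp\in V),\qquad
\theta(M)(\m)\coloneqq\mu\big(\widetilde M_\m/M_\m\big)\quad(\m\in E).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The function $\theta(M)$ depends only on the isomorphism class of $M$, and it is additive in $M$.
It is an agglomeration, because the numbers in Proposition~\ref{p:count} are nonnegative.
If $\theta(M)=0$, then $KM=0$ and so $M=0$.
It remains to prove (T2) and surjectivity.

Suppose that $\theta(M)=a+b$ with $a,b\in\agg(\cG_R)$.
Enlarge $\Sing(R)$ to a finite set $\Sigma$ of maximal ideals such that each minimal prime lies in some member of $\Sigma$.
For each $\m\in\Sigma$, decompose $M_\m$ into indecomposables and select a summand $A(\m)$ as follows.
\begin{itemize}
\item If $\m$ contains only one minimal prime $\fp$, then there are $a(\fp)+b(\fp)$ indecomposables, all of rank $1$, by Proposition~\ref{p:bass}.
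Let $A(\m)$ be the sum of $a(\fp)$ of them.
\item If $\m$ is an edge with endpoints $\fp$ and $\fq$, associate to each agglomeration $c$ the triple
\[
t(c)\coloneqq\big(c(\m),\ c(\fp)-c(\m),\ c(\fq)-c(\m)\big)\in\bN_0^3.
\]
By Proposition~\ref{p:count}, the numbers of indecomposables of rank $(1,1)$, $(1,0)$, and $(0,1)$ are the entries of $t(a+b)=t(a)+t(b)$.
Let $A(\m)$ be a subsum in which these numbers are the entries of $t(a)$.
\end{itemize}
In both cases $A(\m)$ has rank $a(\fp)$ at every minimal prime $\fp\subseteq\m$.
Proposition~\ref{p:summand} gives $M=N\oplus N'$ with $N_\m\cong A(\m)$ for all $\m\in\Sigma$.
Then $\theta(N)$ agrees with $a$ on $V$, and by Proposition~\ref{p:count} also on $E$.
Hence $\theta(N)=a$ and $\theta(N')=\theta(M)-a=b$, which proves (T2).

For surjectivity, note that $\theta(R)$ is identically $1$, as $R_\m$ is indecomposable of rank $(1,1)$ at each edge $\m$.
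Also, $\theta(\widetilde R)$ is $1$ on $V$ and $0$ on $E$.
Given $a\in\agg(\cG_R)$, let $n$ be its largest value and put $M\coloneqq(R\oplus\widetilde R)^n$.
The function $b\coloneqq\theta(M)-a$ takes values at least $n$ on $V$, and values between $0$ and $n$ on $E$.
It is therefore an agglomeration, and (T2) yields a summand $N$ of $M$ with $\theta(N)=a$.

Thus $\theta$ is a transfer homomorphism.
The remaining assertions follow from Section~\ref{s:background}, since $\agg(\cG_R)$ is a finitely generated Krull monoid and transfer homomorphisms preserve sets of lengths.
\end{proof}

\begin{example}
For $n\mid6$, let $R_n\coloneqq\{\,(x,y)\in\bZ^2:x\equiv y\pmod n\,\}$, and let $R=R_6$.
The graph $\cG_R$ has two vertices, joined by one edge for each of the primes $2$ and $3$.
Since $\widetilde{R_n}/R_n\cong\bZ/n\bZ$, the agglomeration $\theta(R_n)$ is $1$ on both vertices and on the edges dividing $n$, and $0$ otherwise.
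Hence $\theta(R_2\oplus R_3)=\theta(R)+\theta(R_1)$.
Here $\theta(R_2)$, $\theta(R_3)$, and $\theta(R)$ are atoms, whereas $\theta(R_1)$ is a sum of two atoms.
So $R_2\oplus R_3$ is a direct sum of two indecomposable lattices, and also of three.
\end{example}

\begin{remark}\leavevmode
\begin{enumerate}
\item By Proposition~\ref{p:count}, the value $\theta(M)(\m)$ counts the indecomposable summands of $M_\m$ of rank $(1,1)$.
So \eqref{eq:theta} is the homomorphism constructed in \cite{baeth-smertnig}.
Unlike that paper, we do not describe $T(R)$ itself, as the theorem does not require it.
\item The integral closure was used only to see that $\Sing(R)$ is finite.
Theorem~\ref{t:main} therefore holds, with the same proof, for every two-generator ring with finitely many singular maximal ideals.
In particular, it holds for every semilocal two-generator ring, whether or not $\overline R$ is module-finite.
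\end{enumerate}
\end{remark}

\end{document}
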